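\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{convention}[equation]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\group}{\mathscr{G}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arccosh}{\operatorname{arccosh}}

\begin{document}

\title{Doubling the equatorial two-sphere along parallel circles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
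Kapouleas and McGrath proved that, for every $k$ and all large $m$, the round three-sphere contains a closed embedded minimal surface of genus $2km-1$ formed by two nearly parallel copies of the equatorial two-sphere, joined by $m$ small catenoidal bridges on each of $2k$ parallel circles. We give a short self-contained proof. It includes the weighted estimate for the surface, the absolute bounds on its parameters, and the variants with bridges at the poles or on the equator. The linearized doubling solution is written in closed form, and the parameters are chosen so that its normalized mismatch is the identity map up to $O(1/m)$. One contraction and Brouwer's theorem then produce the surface.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The general framework}

A doubling of a minimal surface is a minimal surface which looks like two copies of it connected by many small catenoidal bridges. Doublings of the equatorial sphere $\Sph^2\subset\Sph^3$ have area near $8\pi$. Together with the Lawson surfaces $\xi_{g,1}$ \cite{L} they are basic examples of minimal surfaces with large genus and small area.

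After the doubling of the Clifford torus by Kapouleas and Yang \cite{KY}, Kapouleas \cite{K} introduced the Linearized Doubling (LD) method and used it to double $\Sph^2$ with bridges on two parallel circles. Kapouleas and McGrath \cite{KM} then allowed any number of circles. Their proof consists of a detailed study of certain singular Jacobi fields, the LD solutions, combined with the perturbation theory of \cite{K}. It was later extended to general backgrounds in \cite{KM2}, and Chu and Stern \cite{CS} related that general theory to the critical points of an interaction energy. By a different method, equivariant eigenvalue optimization, Karpukhin, Kusner, McGrath, and Stern \cite{KKMS} obtain embedded minimal surfaces with the same genus and symmetries without assuming $m$ large. Their existence theorem does not describe these surfaces as small perturbations of explicit ones.

\subsection*{Brief discussion of the results}

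We reprove the main theorem of \cite[Section 6]{KM} as Theorem \ref{Tmain}. For each $k\ge1$ and all large $m$ it provides an embedded minimal surface of genus $2km-1$, with the symmetries prescribed in \cite{KM} and with area tending to $8\pi$. The surface is the normal graph of a function $f$ over an explicit initial surface with bridges of size about $\tau_1$, and
\[
\|f\|_{2,\beta,3/2}\le\tau_1^{1+\alpha/4}
\]
in the weighted norm of \cite{KM}. The absolute constant bounding the parameters can be taken to be $7$. Our initial surface is more elementary than the one in \cite{KM}; Remark \ref{Rcompare} explains why the estimate holds over either. Theorem \ref{Tvariants} covers the three further constructions of \cite[Section 7]{KM}.

The proofs of these theorems quote no result about doublings. The tools are the maximum principle, the Schauder theory \cite{GT}, and the fixed point theorems of Banach and Brouwer.

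\subsection*{Outline of the approach}

The general scheme is due to Kapouleas \cite{K}. One glues catenoids to the graphs of $\pm\varphi$, where $\varphi$ is an LD solution, solves the minimal surface equation modulo a finite dimensional space, and removes the remaining error by varying the parameters. Four observations make this short here.

\begin{enumerate}[label=(\arabic*)]
\item The LD solution is the finite sum \eqref{Ephi} of elementary functions, so all its derivative estimates are immediate. Summing its Fourier series leaves a remainder with a small Lipschitz constant, and this gives the mismatch directly. No decomposition of $\varphi$ by cut-off functions, and no estimate of its antisymmetric part, is needed.
\item We prescribe the fluxes at all the circles up to one common factor $F$, find $F$ by the intermediate value theorem, and scale by $e^{-m/F}$. The normalized mismatch is then the identity up to $O(1/m)$. Only continuity in the parameters is needed, which removes the derivative estimates for the latitudes in \cite[Section 3]{KM}.
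\item The bridges are exponentially small in $m$, so powers of $m$ may be lost freely. An approximate inverse of the Jacobi operator can be inserted directly into a contraction. We need no exact inverse, no nonlinear correction of the initial surface, and no comparison of norms on different initial surfaces.
\item Bridges at the poles change the normalized mismatch elsewhere by only $O(1/m)$. They are added by superposition, with no new ODE analysis.
\end{enumerate}

Several ingredients are borrowed. The weights, the two cut-off scales, and the order in which the linear problems are solved come from \cite{K}. The monotonicity of the flux in Section \ref{S:RLD} and the one-dimensional Green's functions in Lemma \ref{Lfourier} appear in \cite{KM}. Euclidean catenoids in Fermi coordinates, and comparison with a singly periodic logarithm, are used in \cite{KM2}. LD solutions are treated as sums of Green's functions in \cite{CS}. Lemma \ref{Lbridge} is a standard argument in the style of Mazzeo and Pacard \cite{MP}. For a free boundary problem, Kozyrev \cite{Ko} sums a similar Fourier series and tracks polynomial losses as we do.

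\subsection*{Organization of the presentation}

Section \ref{S:notation} fixes notation and treats a single bridge. In Section \ref{S:RLD} we find the latitudes of the circles, and in Section \ref{S:LD} we define the LD solutions and compute their mismatch. In Section \ref{S:initial} we build the initial surfaces and solve the equation modulo a finite dimensional space. The main theorem is proved in Section \ref{S:main} and its variants in Section \ref{S:poles}.

\section{Elementary geometry and notation}
\label{S:notation}

\subsection*{Coordinates and symmetries}

Let $\Sph^2=\Sph^3\cap\{x_4=0\}\subset\R^3$, with metric $g$. We write points of $\Sph^3$ near $\Sph^2$ as $(x\cos z,\sin z)$ with $x\in\Sph^2$, so that the metric of $\Sph^3$ is $\cos^2z\,g+dz^2$. A function of $x$ is also regarded as a function on any surface near $\Sph^2$. The sign of the mean curvature $H$ of a surface $M$ is chosen so that its linearization is $\Lcal_M=\Delta_M+|A|^2+2$. We put $\Lcal=\Lcal_{\Sph^2}=\Delta+2$.

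Away from the poles we use the conformal coordinates
\[
x=(\sech s\cos\theta,\ \sech s\sin\theta,\ \tanh s),
\qquad
\Lcal=\cosh^2s\,\left(\partial_s^2+\partial_\theta^2+2\sech^2s\right).
\]
For $m\ge2$ let $\group\subset O(4)$ be generated by the reflections $z\mapsto-z$, $s\mapsto-s$, $\theta\mapsto-\theta$, and $\theta\mapsto2\pi/m-\theta$. This is the group $\group_{\Sph^3,m}$ of \cite{KM}. We call $\group$-invariant objects \emph{symmetric}.

The kernel of $\Lcal$ consists of the linear functions $b\cdot x$ with $b\in\R^3$, and $\group$ fixes no nonzero $b$. Symmetric functions are therefore orthogonal to the kernel. Hence $\Lcal$ is invertible on them, and
\begin{equation}
\label{Eschauder}
\|w\|_{C^{2,\beta}(\Sph^2)}\le C\,\|\Lcal w\|_{C^{0,\beta}(\Sph^2)}
\qquad\text{for symmetric $w$, with $C$ independent of $m$.}
\end{equation}

\subsection*{H\"older norms and cut-off functions}

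\begin{convention}
We fix $k\ge1$, $\alpha\in(0,\frac12]$, $\beta\in(0,1)$, and $\gamma\in(1,2)$. We also fix a smooth $\psi:\R\to[0,1]$ with $\psi=1$ on $(-\infty,2]$ and $\psi=0$ on $[3,\infty)$. Positive constants $c,C$ depend only on these choices and may change from line to line. The integer $m$ is large in terms of these choices, and $o(1)$ refers to $m\to\infty$. All estimates are uniform in the parameter $\zeta$ introduced below.
\end{convention}

Given a finite set $L\subset\Sph^2$, let $\rho(x)$ be the distance from $x$ to $L$. For a function $f$ on a surface we set
\[
\|f\|_{j,\beta,\gamma}=\sup_y\ \rho(y)^{-\gamma}\,\|f\|_{C^{j,\beta}(B_y)} .
\]
Here $B_y$ is the ball of radius $1/100$ about $y$, and both $B_y$ and the norm on it are taken after dilating the surface by $1/\rho(y)$. For functions, $f=O(h)$ means that $|\nabla^jf|\le C_j\,h\rho^{-j}$ for every $j\ge0$. We write $f=O_*(h)$ if this holds with $m^{C_j}$ in place of $C_j$.

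The mean curvature of a graph $z=u(x)$ is a smooth odd function of $(u,\nabla u,\nabla^2u)$. Taylor's theorem, applied after dilation by $1/\rho$, gives
\begin{equation}
\label{Egraph}
H=\Lcal u+O(h^3\rho^{-4})\qquad\text{if $u=O(h)$ and $h/\rho$ is small.}
\end{equation}

\subsection*{Catenoidal bridges}

Let $(r,\vartheta)$ be geodesic polar coordinates about $p\in\Sph^2$; we write $r_p$ for $r$ when necessary. For small $\tau>0$ the \emph{bridge} $K=K[p,\tau]$ is the surface
\[
r=\tau\cosh t\le1,\qquad z=\tau t .
\]
Note that $|z|\le r$ on $K$. In the flat metric $dr^2+r^2d\vartheta^2+dz^2$ the bridge is a catenoid, with induced metric $r^2(dt^2+d\vartheta^2)$ and Jacobi operator
\[
\Lcal_K:=r^{-2}\left(\partial_t^2+\partial_\vartheta^2+2\sech^2t\right).
\]
In the next two lemmas $\rho=r$.

\begin{lemma}
\label{Lcat}
The mean curvature of $K$ in $\Sph^3$ is $O(\tau(1+|t|))$.
\end{lemma}

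\begin{proof}
Let $\nu$ be the unit normal pointing toward the axis. Then $H$ is the geodesic curvature of the profile curve in the metric $\cos^2z\,dr^2+dz^2$, minus $\partial_\nu\log(\cos z\sin r)$. With $J=(1+\cos^2z\sinh^2t)^{1/2}$ this reads
\[
H=\frac{\cot r}{J\cos z}-\frac{\cos z\cosh t}{\tau J^3}+\frac{(2J^2+1)\sin z\sinh t}{J^3}.
\]
Each of $\cos z$, $r\cot r$, and $J/\cosh t$ is $1+O(r^2)$. So each of the first two fractions is $(\tau\cosh^2t)^{-1}+O(\tau)$, and their difference is $O(\tau)$. The last fraction is $O(\tau(1+|t|))$.
\end{proof}

\begin{lemma}
\label{Lbridge}
Let $2\tau\le\delta\le\frac14$. There is a linear map $E\mapsto v$, on functions on $K\cap\{r\le4\delta\}$, which commutes with the isometries of $K$ and satisfies $\Lcal_Kv=E$. On $\{r\le3\delta\}$ we have $\|v\|_{2,\beta,\gamma}\le C\|E\|_{0,\beta,\gamma-2}$, with $C$ independent of $\tau$ and $\delta$.
\end{lemma}

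\begin{proof}
Normalize $E$ so that $\sup r^2|E|\cosh^{-\gamma}t=1$. The Fourier coefficients in $\vartheta$ must satisfy
\[
v_n''+(2\sech^2t-n^2)\,v_n=r^2E_n,\qquad |r^2E_n|\le\cosh^\gamma t .
\]
For $|n|\ge2$ we impose $v_n=0$ at $r=4\delta$. The maximum principle applies, and
\[
(\partial_t^2+2\sech^2t-n^2)\cosh^\gamma t\le-(n^2-2-\gamma)\cosh^\gamma t .
\]
Since $\gamma<2$, this gives $|v_n|\le Cn^{-2}\cosh^\gamma t$.

For $|n|\le1$ we impose $v_n(0)=v_n'(0)=0$. The first order system for $(v_n,v_n')$ has a coefficient matrix of norm at most $1+2\sech^2t$. Gr\"onwall's inequality and $\gamma>1$ give
\[
|v_n(t)|\le e^4\int_0^{|t|}e^{|t|-t'}\cosh^\gamma t'\,dt'\le C\cosh^\gamma t .
\]
The Fourier series thus converges uniformly to a solution with $|v|\le C\cosh^\gamma t$. The interior Schauder estimates on the cylinder complete the proof.
\end{proof}

\section{Rotationally invariant solutions}
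\label{S:RLD}

For functions of $s$ alone the equation $\Lcal\phi=0$ becomes
\begin{equation}
\label{Eode}
\phi''+2\sech^2s\,\phi=0,
\end{equation}
whose solutions are spanned by $\tanh s$ and $1-s\tanh s$. The parameter of our construction is $\zeta=(\eta,\xi)\in(-1,1)^k\times(-1,1)^k$, and $|\zeta|$ is its maximum norm. Given $\zeta$ and $F>0$ we define the \emph{fluxes}
\[
F_i=\frac{F}{1+\eta_i},\qquad F_{i\pm}=\frac{1\pm\xi_i}{2}\,F_i\qquad(1\le i\le k).
\]

\begin{prop}
\label{PRLD}
For each $\zeta$ there are a unique $F>0$, unique $0<s_1<\dots<s_k$, and a unique even, continuous, bounded, positive function $\phi$ on $\R$, such that $\phi(0)=1$, $\phi$ solves \eqref{Eode} away from the points $\pm s_i$, and
\[
\phi'(s_i+)=F_{i+}\,\phi(s_i),\qquad \phi'(s_i-)=-F_{i-}\,\phi(s_i).
\]
All of these depend continuously on $\zeta$. If $\mathring F$ is the value of $F$ at $\zeta=0$, then $|F-\mathring F|\le C|\zeta|$ for $|\zeta|\le\frac12$.
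\end{prop}

\begin{proof}
In terms of $y=-\phi'/\phi$, equation \eqref{Eode} reads
\begin{equation}
\label{Ericcati}
y'=2\sech^2s+y^2 .
\end{equation}
We need $y(0)=0$, $y(s_i-)=F_{i-}$, and $y(s_i+)=-F_{i+}$. Boundedness means that $\phi$ is a multiple of $\tanh s$ beyond $s_k$, which is equivalent to
\begin{equation}
\label{Eshoot}
F_{k+}\sinh2s_k=2 .
\end{equation}

For $a,A\ge0$ and $A'>0$, let $T(a,A,A')\in(a,\infty]$ be the time at which the solution of \eqref{Ericcati} with $y(a)=-A$ reaches $A'$. We put $T=\infty$ if it never does, or if $a=\infty$. Solutions have $y'>0$ and do not cross each other. Hence $T$ is continuous with values in $(0,\infty]$, and nondecreasing in each variable. Our conditions force
\[
s_1=T(0,0,F_{1-}),\qquad s_{i+1}=T(s_i,F_{i+},F_{i+1,-}).
\]
The left side of \eqref{Eshoot} is therefore a continuous nondecreasing function of the $F_{i\pm}$, and it is strictly increasing in $F$ where it is finite. It tends to $\infty$ as $F\to\infty$. It tends to $0$ as $F\to0$, because $y'\ge1$ on $[0,\frac12]$ forces $s_k\to0$. So \eqref{Eshoot} has exactly one root $F$, which is continuous in $\zeta$. We then set $\phi(s)=\exp\big(-\int_0^{|s|}y\big)$.

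By the same monotonicity, the fluxes $F_{i\pm}$ can be neither all larger nor all smaller than their common value $\mathring F/2$ at $\zeta=0$. This gives the last assertion.
\end{proof}

We write $\mathring s_i$ and $\mathring\phi$ for the solution at $\zeta=0$.

\begin{lemma}
\label{Lbalanced}
For every $k$ we have $\mathring F\le4$, \ $\mathring F\mathring s_k\le2$, \ $\mathring s_1<2$, \ and $|\mathring\phi'|\le\frac12\mathring F\mathring\phi$.
\end{lemma}

\begin{proof}
By \eqref{Eshoot}, $\mathring F=4/\sinh2\mathring s_k$. This gives the second bound, and also the first if $\mathring s_k\ge\frac12$. On $[0,\mathring s_1]$ we have $\mathring\phi=1-s\tanh s>0$, so $\mathring s_1<2$. If $\mathring s_k<\frac12$, then $\mathring F/2=y(\mathring s_1-)\le2\mathring s_1/(1-\mathring s_1^2)<2$. Finally $y$ increases between its jumps and is negative beyond $\mathring s_k$, so $|y|\le\mathring F/2$.
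\end{proof}

\section{Linearized Doubling (LD) solutions}
\label{S:LD}

\subsection*{A closed formula}

From now on $\zeta$ lies in the cube $B=\{|\zeta|\le m^{-1/2}\}$, and $F,s_i,\phi$ are given by Proposition \ref{PRLD}. As $m\to\infty$ they tend to $\mathring F,\mathring s_i,\mathring\phi$.

\begin{definition}
\label{DLD}
Let $p_i\in\Sph^2$ be the point with $(s,\theta)=(s_i,0)$. Let $L$ be the union of the $\group$-orbits of $p_1,\dots,p_k$; it has $2km$ points. For $p$ in the orbit of $p_i$ put
\[
\tau_p=\tau_i:=\frac1m\,e^{-m/F}F_i\,\phi(s_i).
\]
We set $\tau=\tau_1$, $R=\tau^\alpha$, and $\delta=m^{-2}$, and we define the \emph{LD solution}
\begin{equation}
\label{Ephi}
\varphi(x)=\sum_{p\in L}\tau_p\,G(x\cdot p),\qquad\text{where}\quad G(t)=\tfrac12\big(1+t\log(1-t)\big).
\end{equation}
\end{definition}

The points of $L$ are at least $c/m$ apart, and
\begin{equation}
\label{Escales}
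c\le\tau_p/\tau\le C,\qquad \log\tau=-(1+o(1))\,m/F .
\end{equation}
In particular every positive power of $\tau$ is smaller than every power of $1/m$.

\begin{lemma}
\label{LLD}
The following hold, where $\dirac$ denotes a Dirac mass.
\begin{enumerate}[label=(\roman*).]
\item $\Lcal\varphi=2\pi\sum_{p}\tau_p\dirac_p$, and $\varphi=O_*(\tau)$ on $\{\rho\ge R\}$.
\item For each $p\in L$ there is a unique $a_p\in\R^3$ such that $\varphi-\tau_p\log(2r_p/\tau_p)-a_p\cdot x$ vanishes to first order at $p$. This difference is $O_*(\tau r_p^2)$ on $\{R\le r_p\le4\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct differentiation gives $((1-t^2)G')'+2G=-\frac32t$. Near $p$ the function $G(x\cdot p)-\cos r_p\log r_p$ is smooth. Hence
\[
\Lcal\,G(x\cdot p)=2\pi\dirac_p-\tfrac32\,x\cdot p .
\]
The vector $\sum\tau_p\,p$ is fixed by $\group$, so it vanishes, and the equation in (i) follows.

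The $j$th derivatives of $G(x\cdot q)$ are bounded by $C_j\,r_q^{-j}(1+|\log r_q|)$, and $|\log R|\le Cm$. This gives the estimate in (i). It also shows that on $\{r_p\le4\delta\}$ the function $\varphi-\tau_p\cos r_p\log r_p$ is smooth, with $j$th derivatives at most $m^{C_j}\tau$. A linear function $b\cdot x$ is determined by its value and gradient at $p$, and these can be prescribed freely. So (ii) follows from Taylor's theorem.
\end{proof}

We call $a=(a_p)_{p\in L}$ the \emph{mismatch} of $\varphi$.

\subsection*{The mismatch}

\begin{lemma}
\label{Lfourier}
We have
\[
\varphi=e^{-m/F}\phi(s)+\sum_{i,\pm}\tau_i\log\left|1-e^{-m|s\mp s_i|+\mathrm{i}m\theta}\right|+\Ecal ,
\]
where $\Ecal$ and its Lipschitz constant in $s$ are bounded by $C\tau/m$.
\end{lemma}

\begin{proof}
In the coordinates $(s,\theta)$, the equation in Lemma \ref{LLD}(i) is
\[
(\partial_s^2+\partial_\theta^2+2\sech^2s)\,\varphi
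=\sum_{i,\pm}m\tau_i\,\dirac_{\pm s_i}(s)\Big(1+2\sum_{q\ge1}\cos mq\theta\Big).
\]
The Fourier coefficients of $\varphi$ are bounded functions of $s$. The derivative of $e^{-m/F}\phi$ jumps by $m\tau_i$ at $\pm s_i$, and \eqref{Eode} has no nonzero bounded even solution. So the zeroth coefficient of $\varphi$ is $e^{-m/F}\phi$.

For $n\ge2$ the kernel of $\partial_s^2-n^2+2\sech^2s$ is spanned by $(n\mp\tanh s)e^{\pm ns}$. The only bounded solution with right side $\dirac_{s'}$ is therefore
\[
-\frac{e^{-n|s-s'|}}{2n}\,(1+e_n),\qquad
e_n=\frac{n\,|\tanh s-\tanh s'|+1-\tanh s\tanh s'}{n^2-1}.
\]
Thus the circle at $s'=\pm s_i$ contributes to the remaining modes the series
\[
-\tau_i\sum_{q\ge1}\frac1q\,e^{-mq|s-s'|}\,(1+e_{mq})\cos mq\theta .
\]
Without the terms $e_{mq}$ this sums to the logarithm in the statement. The function $e^{-n|s-s'|}e_n$ and its Lipschitz constant are at most $C/n$. So the rest is bounded, in both senses, by $C\tau\sum_q(mq^2)^{-1}\le C\tau/m$.
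\end{proof}

A family $b=(b_p)_{p\in L}$ in $\R^3$ is \emph{symmetric} if $b_{hp}=hb_p$ for all $h\in\group$; the mismatch $a$ is an example. We put $|b|=\max|b_p|$. For a symmetric family, $b_{p_i}$ is fixed by the reflection $\theta\mapsto-\theta$. So $b$ is determined by
\[
Z(b):=\left(\Big(\frac{F}{m\tau_i}\,b_{p_i}\cdot p_i\Big)_{i=1}^k,\ \Big(\frac{2}{m\tau_i}\,b_{p_i}\cdot\partial_sx(p_i)\Big)_{i=1}^k\right)\in\R^{2k},
\]
and $|Z(b)|$ is comparable to $|b|/(m\tau)$.

\begin{lemma}
\label{Lmismatch}
For $1\le i\le k$,
\begin{equation}
\label{Emismatch}
\frac{a_{p_i}\cdot p_i}{\tau_i}=\frac m{F_i}+\log\frac{m\tau_i\cosh s_i}{2}+O\Big(\frac1m\Big),
\qquad
\frac{2\,a_{p_i}\cdot\partial_sx(p_i)}{\tau_i}=m\xi_i+\tanh s_i+O\Big(\frac1m\Big).
\end{equation}
Consequently $Z(a)=\zeta+O(1/m)$ and $|a|\le Cm^{1/2}\tau$.
\end{lemma}

\begin{proof}
Restrict to the meridian $\theta=0$ and put $s=s_i+d$. Up to terms of second order in $d$,
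\begin{gather*}
e^{-m/F}\phi=\frac{m\tau_i}{F_i}+\frac{m\tau_i}2\big(|d|+\xi_id\big),
\qquad
\log\big(1-e^{-m|d|}\big)=\log(m|d|)-\frac{m|d|}2,
\\
\log r_{p_i}=\log\frac{|d|}{\cosh s_i}-\frac d2\tanh s_i .
\end{gather*}
The other logarithms in Lemma \ref{Lfourier}, and their derivatives, are exponentially small near $p_i$, so we absorb them in $\Ecal$. The terms in $|d|$ cancel, and to first order in $d$ we get
\[
\varphi-\tau_i\log\frac{2r_{p_i}}{\tau_i}
=\tau_i\left(\frac m{F_i}+\log\frac{m\tau_i\cosh s_i}2+\frac d2\,(m\xi_i+\tanh s_i)\right)+\Ecal .
\]
The left side is $C^1$, so the bounds on $\Ecal$ give \eqref{Emismatch}. By definition $m/F_i=m/F+m\eta_i/F$ and $\log(m\tau_i)=-m/F+O(1)$. Hence $Z(a)=\zeta+O(1/m)$, and the bound on $|a|$ follows because $\zeta\in B$.
\end{proof}

\begin{lemma}
\label{Lpositive}
On $\{\rho\ge R\}$ we have $\varphi\ge cm\tau$.
\end{lemma}

\begin{proof}
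In Lemma \ref{Lfourier} the first term is at least $cm\tau$, and the logarithm belonging to $\pm s_i$ is $o(1)$ unless $|s\mp s_i|\le m^{-1/2}$. In that strip the first term is $(1+o(1))\,m\tau_i/F$. By \eqref{Escales} the logarithm there is at least $\log(cR)=-(\alpha+o(1))\,m/F$. Since $\alpha<1$, the lemma follows.
\end{proof}

\section{Initial surfaces and their perturbations}
\label{S:initial}

\subsection*{The initial surfaces}

Let $\psi_p=\psi(r_p/\delta)$. For a symmetric family $b$ define
\[
V[b]=\sum_{p\in L}\psi_p\;b_p\cdot x,\qquad W[b]=\Lcal V[b].
\]
Since $\Lcal$ annihilates linear functions, $W[b]$ is supported in $\{2\delta\le\rho\le3\delta\}$.

\begin{definition}
\label{DM}
Let $u=\varphi-V[a]$ on $\{\rho\ge3R\}$. On each annulus $\{\tau_p\le r_p\le3R\}$ let
\[
u=\psi(r_p/R)\;\tau_p\arccosh(r_p/\tau_p)+\big(1-\psi(r_p/R)\big)\,(\varphi-a_p\cdot x).
\]
The \emph{initial surface} $M=M[\zeta]$ is the union of the graphs of $u$ and $-u$.
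\end{definition}

On $\{r_p\le2R\}$ the surface $M$ coincides with $K_p:=K[p,\tau_p]$. By Lemmas \ref{LLD}, \ref{Lmismatch}, and \ref{Lpositive},
\begin{equation}
\label{Eu}
u=O_*(\tau)\quad\text{and}\quad u\ge cm\tau\qquad\text{on }\{\rho\ge R\}.
\end{equation}
So $M$ is a smooth, closed, embedded, symmetric surface. It consists of two spheres joined by $2km$ bridges and has genus $2km-1$. We orient it by the normal pointing away from $\Sph^2$ on both sheets. After dilation by $1/\rho(y)$, the geometry of $M$ near any point $y$ is uniformly bounded to all orders. We put
\[
\varepsilon:=\tau R^{2-\gamma}=\tau^{1+(2-\gamma)\alpha}.
\]

\begin{lemma}
\label{LH}
The mean curvature $H$ of $M$ satisfies $\|H+W[a]\|_{0,\beta,\gamma-2}\le m^C\varepsilon$.
\end{lemma}

\begin{proof}
On $\{\rho\le2R\}$ we have $H=O_*(\tau)$ by Lemma \ref{Lcat}. On $\{\rho\ge R\}$, \eqref{Egraph} and \eqref{Eu} give
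\[
H=\Lcal u+O_*(\tau^3\rho^{-4}),\qquad\text{where }\tau^3\le\tau R^4\text{ because }\alpha\le\tfrac12 .
\]
On $\{R\le r_p\le4R\}$ we have $\arccosh(r_p/\tau_p)=\log(2r_p/\tau_p)+O(\tau^2R^{-2})$. With Lemma \ref{LLD}(ii) this gives $u=\tau_p\log(2r_p/\tau_p)+O_*(\tau R^2)$. Since $\Delta\log r_p=O(1)$, we get $\Lcal u=O_*(\tau)$ there. On $\{\rho\ge3R\}$ we have $\Lcal u=-W[a]$.

Thus $H+W[a]=O_*(\tau\min\{1,R^4\rho^{-4}\})$ on all of $M$. Multiplying by $\rho^{2-\gamma}$ gives the claim.
\end{proof}

\subsection*{The linearized equation}

We say that two second order operators \emph{agree up to} $\epsilon$ on a region if, on each dilated ball $B_y$ there, their coefficients differ by at most $C\epsilon$ in $C^1$. Their difference then has norm at most $C\epsilon$ from $\|\cdot\|_{2,\beta,\gamma}$ to $\|\cdot\|_{0,\beta,\gamma-2}$. We identify $M\cap\{r_p\le4\delta\}$ with $K_p\cap\{r_p\le4\delta\}$ by moving points in the $z$ direction within each sheet. The Jacobi operator depends smoothly on the immersion and the ambient metric, so the following hold.
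\begin{enumerate}[label=(\alph*)]
\item On $\{\rho\ge R\}$, $\Lcal_M$ and $\Lcal$ agree up to $m^C\tau/R$. Indeed, by \eqref{Eu} each dilated sheet is a graph of this size over $\Sph^2$.
\item On $\{r_p\le4\delta\}$, $\Lcal_M$ and $\Lcal_{K_p}$ agree up to $\delta^2$. Indeed, after dilation the ambient metric differs from the flat one by $O(\delta^2)$, and $M$ differs from $K_p$ by $O_*(\tau/R)$.
\end{enumerate}

\begin{lemma}
\label{Llinear}
There is a linear map which assigns to each symmetric $E\in C^{0,\beta}(M)$ a symmetric function $f\in C^{2,\beta}(M)$ and a symmetric family $b$, such that
\[
\|f\|_{2,\beta,\gamma}+|b|\le m^C\|E\|_{0,\beta,\gamma-2},
\qquad
\|\Lcal_Mf-E+W[b]\|_{0,\beta,\gamma-2}\le\tfrac14\|E\|_{0,\beta,\gamma-2}.
\]
\end{lemma}

\begin{proof}
Assume $\|E\|_{0,\beta,\gamma-2}=1$. Solve $\Lcal_{K_p}v_p=E$ on $\{r_p\le4\delta\}$ by Lemma \ref{Lbridge}, and put
\[
v=\sum_p\psi_pv_p,\qquad E'=E-\sum_p\Lcal_{K_p}(\psi_pv_p).
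\]
Both functions are symmetric, and $\|v\|_{2,\beta,\gamma}+\|E'\|_{0,\beta,\gamma-2}\le C$. The function $E'$ vanishes on $\{\rho\le2\delta\}$ and is even in $z$. It can therefore be viewed as a function on $\Sph^2$, with $C^{0,\beta}$ norm at most $m^C$.

Solve $\Lcal w=E'$ using \eqref{Eschauder}. Choose $b_p$ so that $w-b_p\cdot x$ vanishes to first order at $p$, and put $w_0=w-V[b]$. Then $|b|+\|w_0\|_{C^{2,\beta}(\Sph^2)}\le m^C$. Since $w_0$ vanishes to first order on $L$, it satisfies $\|w_0\|_{2,\beta,2}\le m^C$ as a function on $M$. We define $f=v+w_0$, and the first estimate follows.

Because $\Lcal w_0=E'-W[b]$, we have
\[
\Lcal_Mf-E+W[b]=\sum_p(\Lcal_M-\Lcal_{K_p})(\psi_pv_p)+(\Lcal_Mw_0-\Lcal w_0).
\]
By (b) the sum has norm at most $C\delta^2$. By (a) the last term has norm at most $m^C\tau/R$ on $\{\rho\ge R\}$. On $\{\rho\le2R\}$ we have $\Lcal w_0=0$ and $\|\Lcal_Mw_0\|_{0,\beta,0}\le m^C$, so its norm there is at most $m^CR^{2-\gamma}$. All three bounds tend to zero as $m\to\infty$.
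\end{proof}

\subsection*{The nonlinear equation}

Let $M_f$ be the normal graph of $f$ over $M$. Write its mean curvature, pulled back to $M$, as $H_f=H+\Lcal_Mf+Q(f)$. For $f,f'$ with $\|\cdot\|_{2,\beta,\gamma}$ norm at most $c$ we have
\begin{equation}
\label{Equad}
\|Q(f)-Q(f')\|_{0,\beta,\gamma-2}\le C\big(\|f\|_{2,\beta,\gamma}+\|f'\|_{2,\beta,\gamma}\big)\,\|f-f'\|_{2,\beta,\gamma}.
\end{equation}
To see this, dilate by $1/\rho$. The geometry becomes uniformly bounded, $Q$ becomes $\rho Q$, and $f$ becomes $f/\rho$, whose $C^{2,\beta}$ norm is at most $\rho^{\gamma-1}\|f\|_{2,\beta,\gamma}$. Taylor's theorem then gives \eqref{Equad} with the weight $\rho^{2\gamma-3}$, and $\rho^{2\gamma-3}\le C\rho^{\gamma-2}$.

\begin{prop}
\label{Preduced}
For each $\zeta\in B$ there are a symmetric $f\in C^{2,\beta}(M)$ and a symmetric family $b$ with
\[
H_f=-W[a+b],\qquad \|f\|_{2,\beta,\gamma}+|b|\le m^C\varepsilon .
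\]
Moreover $b$ depends continuously on $\zeta$.
\end{prop}

\begin{proof}
For symmetric $E$ let $(f,b)$ be given by Lemma \ref{Llinear}, and define
\[
\Jcal(E):=E-H_f-W[a+b]=-\big(H+W[a]\big)-\big(\Lcal_Mf-E+W[b]\big)-Q(f).
\]
We use the norm $\|\cdot\|_{0,\beta,\gamma-2}$. By Lemma \ref{LH}, $\|\Jcal(0)\|\le m^{C_0}\varepsilon$ for some constant $C_0$. On the ball of radius $2m^{C_0}\varepsilon$, Lemma \ref{Llinear} and \eqref{Equad} show that $\Jcal$ has Lipschitz constant at most $\frac14+m^C\varepsilon\le\frac12$. So $\Jcal$ is a contraction of this ball, and its fixed point gives $f$ and $b$.

For fixed $m$ the surface $M$ varies continuously with $\zeta$ in the smooth topology. Each iterate $\Jcal^n(0)$ is obtained by finitely many operations: multiplying by cut-off functions, solving the linear equations of Lemma \ref{Lbridge} and \eqref{Eschauder}, taking jets at $L$, and differentiating. By elliptic regularity these operations preserve smoothness and continuous dependence on $\zeta$. The family associated with $\Jcal^n(0)$ is therefore continuous in $\zeta$. It differs from $b$ by at most $2^{-n}m^C\varepsilon$, so $b$ is a uniform limit of continuous functions.
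\end{proof}

\section{Main results with no necks at the poles or the equatorial circle}
\label{S:main}

\begin{theorem}[Kapouleas--McGrath \cite{KM}]
\label{Tmain}
Let $k\ge1$, $\alpha\in(0,\frac12]$, $\beta\in(0,1)$, and $\gamma\in(1,2)$. For every sufficiently large $m$ there are $\zeta\in B$ and a symmetric $f\in C^\infty(M)$, where $M=M[\zeta]$, with the following properties.
\begin{enumerate}[label=(\roman*).]
\item $\|f\|_{2,\beta,\gamma}+|a|\le m^C\tau_1^{1+(2-\gamma)\alpha}$. For $\gamma=\frac32$, or any $\gamma<\frac74$, this is at most $\tau_1^{1+\alpha/4}$.
\item The normal graph $M_f$ is a closed embedded $\group$-invariant minimal surface in $\Sph^3$ of genus $2km-1$. Its area tends to $8\pi$ as $m\to\infty$.
\item Define $\kappa$ and $\sigma_i$ by $\tau_1=\frac1m\,e^{\kappa}e^{-m/F_1}$ and $e^{\sigma_i}=F_{i+1}/F_i$. Then
\[
|\kappa|\le7,\qquad|\sigma_i|\le7/m,\qquad|\xi_i|\le7/m .
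\]
Moreover $s_i\to\mathring s_i$ as $m\to\infty$, and $c\le m\,e^{m/\mathring F}\tau_i\le C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ and $b$ be given by Proposition \ref{Preduced}. We have $|Z(b)|\le m^CR^{2-\gamma}\le1/m$. By Lemma \ref{Lmismatch} the continuous map
\[
\zeta\longmapsto\zeta-Z(a+b)
\]
has size $O(1/m)$ on $B$, so it maps $B$ into itself. By Brouwer's theorem it has a fixed point $\zeta$, and $|\zeta|\le C/m$. At this point $a+b=0$. Hence $H_f=0$ and (i) holds, and $f$ is smooth by elliptic regularity.

Where $\rho\le2R$ the surface $M$ consists of catenoids of size comparable to $\tau$. Where $\rho\ge R$ it consists, by \eqref{Eu}, of two nearly flat sheets at distance at least $cm\tau$. So $M$ has an embedded tubular neighborhood of width $c\tau$. Since $|f|=o(\tau)$, the surface $M_f$ is embedded. It has the genus and the symmetries of $M$. Since $|\nabla f|+|A||f|=o(1)$, its area is $1+o(1)$ times that of $M$. The part of $M$ with $\rho\le R$ has area at most $CmR^2$, and the rest has area $8\pi+o(1)$. This proves (ii).

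By (i) the left sides in \eqref{Emismatch} tend to zero. The second equation there, the first for $i=1$, and the difference of the first for $i$ and $i+1$, give respectively
\[
m\xi_i\to-\tanh\mathring s_i,\qquad
\kappa\to\log\frac2{\cosh\mathring s_1},\qquad
m\sigma_i\to\mathring F\log\frac{\mathring\phi(\mathring s_{i+1})\cosh\mathring s_{i+1}}{\mathring\phi(\mathring s_i)\cosh\mathring s_i}.
\]
By Lemma \ref{Lbalanced} the first two limits lie in $[-1,1]$. The third has absolute value at most $\mathring F\,(\frac12\mathring F+1)\,\mathring s_k\le6$. Finally Proposition \ref{PRLD} gives $|m/F-m/\mathring F|\le Cm|\zeta|\le C$, which proves the bounds on $\tau_i$.
\end{proof}

\begin{remark}[The formulation in \cite{KM}]
\label{Rcompare}
In \cite{KM} the exponent $\alpha$ is small and the value proposed for $\gamma$ is $\frac32$. The parameters called $\zeta_1,\sigma_i,\xi_i$ there are our $\kappa,\sigma_i,\xi_i$, and by the uniqueness in Proposition \ref{PRLD} they determine the same $L$, $\tau_p$, and $\varphi$. The initial surface in \cite{KM}, taken from \cite[Section 3]{K}, is built from $\varphi$ as in Definition \ref{DM} with three changes.
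\begin{enumerate}[label=(\arabic*)]
\item Different cut-offs are used for gluing and for removing the mismatch. This changes $u$ by $O_*(\tau\rho^2)$ where $\rho$ is comparable to $R$, and by $O_*(|a|\rho^2)$ elsewhere.
\item Each $K_p$ is replaced by the rotationally invariant minimal annulus with the same waist. On $\{r_p\le4R\}$ this is a normal graph over $K_p$ of norm at most $m^C\varepsilon$. Indeed it is obtained by contraction from Lemma \ref{Lcat}, \eqref{Equad}, and the case $n=0$ in the proof of Lemma \ref{Lbridge}.
\item The graphical part is corrected so as to cancel the cubic error in \eqref{Egraph}; see \cite[Lemma 3.18]{K}. For small $\alpha$ the correction has size at most $\tau^{3/2}\le\varepsilon R^\gamma$.
\end{enumerate}
That surface is therefore a normal graph over $M$ with $\|\cdot\|_{3,\beta,\gamma}$ norm at most $m^C\varepsilon$. So $M_f$ is also a normal graph over it, with the same estimate (i).
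\end{remark}

\begin{remark}[Large $k$]
Integrating \eqref{Ericcati} over $[0,\mathring s_k]$ and using Lemma \ref{Lbalanced} gives $(k-\frac12)\mathring F\le2+\frac12\mathring F$. Hence $\mathring F\le2/(k-1)$ for $k\ge2$, and $\mathring s_k\to\infty$ as $k\to\infty$. Integrating between consecutive circles shows that their heights $\tanh s$ differ by at most $\mathring F/2$, so the circles become dense. Moreover
\[
\lim_{m\to\infty}\log\frac{\max_i\tau_i}{\min_i\tau_i}\le\frac{\mathring F\mathring s_k}2=\frac{2\mathring s_k}{\sinh2\mathring s_k}\longrightarrow0\qquad\text{as }k\to\infty .
\]
This recovers the observation in \cite{KM} that the bridges become uniform in size.
\end{remark}

\section{Constructions with necks at the poles or the equator}
\label{S:poles}

\begin{theorem}[{\cite[Section 7]{KM}}]
\label{Tvariants}
Theorem \ref{Tmain} remains true if we add to $L$ the two poles, or the $m$ points of the equator with $\theta\in\frac{2\pi}m\mathbb Z$, or both. The genus is then $2km+1$, $(2k+1)m-1$, or $(2k+1)m+1$ respectively.

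In (iii), the quantities $F_i$ and $\xi_i$ are computed from the average of $\varphi$ over parallel circles. If the equator is used, the index $i$ starts at $0$, and $\kappa$ is defined using $\tau_0$ and $F_0$. If the poles are used, their bridges have size
\begin{equation}
\label{Etaupole}
\tau_\infty=\frac1m\,e^{-m/F}\,\frac{F}{1+\eta_\infty}\,\phi(\infty),
\end{equation}
where $|\eta_\infty|\le5m^{-1}\log m$.
\end{theorem}

\begin{proof}
Section \ref{S:initial} and the fixed point argument use only the following facts: the separation of the points of $L$, \eqref{Escales}, Lemmas \ref{LLD} and \ref{Lpositive}, and the estimate $Z(a)=\zeta+o(m^{-1/2})$. We check them in each case. The genus is always $|L|-1$.

\emph{The equator.} Add a parameter $\eta_0$, and put $s_0=\xi_0=0$ and $F_0=F/(1+\eta_0)$. In the proof of Proposition \ref{PRLD} start from $s_1=T(0,F_{0+},F_{1-})$; nothing else changes. The bounds of Lemma \ref{Lbalanced} persist, except for the one on $\mathring s_1$, which is no longer needed. For the first bound, note that on $(0,\mathring s_1)$ the function $y$ now lies below the solution with $y(0)=0$.

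Section \ref{S:LD} now holds with $i=0$ included and the circle $s=0$ counted once. By symmetry $b_{p_0}$ is parallel to $p_0$ for every symmetric family. So $Z$ gains just one component, the one corresponding to $\eta_0$. The limit of $\kappa$ is $\log2$.

\emph{The poles.} Keep $F$, $s_i$, $\phi$, and $\tau_i$ as they are, with or without the equator. Add a parameter $\eta_\infty$ with $|\eta_\infty|\le m^{-1/2}$, and give both poles the weight \eqref{Etaupole}. Then \eqref{Escales} and Lemma \ref{LLD} hold as before. The two new terms in \eqref{Ephi} add up to
\[
\tau_\infty\,(1-s\tanh s).
\]
They change the old components of $Z(a)$ by only $O(1/m)$.

At the north pole $p$, a symmetric family has $b_p$ parallel to $p$, and we define the new component $Z_\infty(b)=F\,b_p\cdot p/(m\tau_\infty)$. The old terms of $\varphi$ take the value $e^{-m/F}\phi(\infty)$ at $p$, and $1-s\tanh s-\log(r_p/2)\to1$ as $r_p\to0$. Hence
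\[
\frac{a_p\cdot p}{\tau_\infty}=\frac{m(1+\eta_\infty)}F+1+\log\frac{\tau_\infty}4,
\qquad\text{so}\qquad
Z_\infty(a)=\eta_\infty-\frac{F\log m}m+O\Big(\frac1m\Big).
\]

For Lemma \ref{Lpositive}, the new terms are $o(m\tau)$ where $|s|\le m^{1/2}$. Where $|s|\ge m^{1/2}$ and $\rho\ge R$ we have $|s|\le|\log R|+C$, so $\varphi\ge(1-\alpha-o(1))\,m\tau_\infty/F$.

The fixed point argument now applies. At the fixed point the old parameters are $O(1/m)$, and $m\eta_\infty/\log m\to\mathring F\le4$. The derivation of \eqref{Emismatch} used only the value and the one-sided derivatives at $s_i$ of the average of $\varphi$. So \eqref{Emismatch} holds with $F_i$ and $\xi_i$ computed from that average, and (iii) follows as before.
\end{proof}

In the last case there are $(2k+1)m+2$ bridges, so the genus $(2k+3)m-1$ given for it in the arXiv version of \cite{KM} appears to be a misprint.

\end{document}
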